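# On coherence of Lie groups and division algebras over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Lie groups over local fields of characteristic zero have an open subgroup all of whose finitely generated subgroups are finitely presented. In particular, a compact $p$-adic Lie group has this property if and only if it is virtually nilpotent. The essential case is the norm one group of a division algebra, which we show to be incoherent in every degree $n\ge2$ and in every characteristic.

## 1. Introduction

### 1.1. Motivation

A group is *coherent* if each of its finitely generated subgroups is finitely presented. Throughout the paper, subgroups and presentations are abstract ones, even if the ambient group has a topology.

The best known questions on the coherence of linear groups are those of J.-P. Serre on $SL_3(\mathbb Z)$ and $SL_2(\mathbb Z[1/p])$; see D. Wise's survey [Wi]. There are two elementary obstructions to coherence: the wreath products $\mathbb Z\wr\mathbb Z$ and $(\mathbb Z/p)\wr\mathbb Z$, which are not finitely presented [Ba], and the product $F_2\times F_2$ of free groups. A third source of examples is geometric. Many lattices of rank one are incoherent because of their fibered subgroups, see [BM], [KPV], [Ka]. For the full group of points over a local field, one has the following question.

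**Problem 1.1.1.** *Which real or $p$-adic Lie groups, and which semisimple groups over local fields, are coherent?*

Isotropic semisimple groups contain wreath products, so the difficulty lies with the compact groups. Over a nonarchimedean local field, the simply connected anisotropic almost simple groups are the norm one groups $SL_1(D)$ of division algebras [BT].

If $D$ has prime degree, the solvable subgroups of $SL_1(D)$ are virtually abelian and the centralizers of its noncentral elements are commutative. Hence neither elementary obstruction occurs. Nor can the problem be reduced to forms of $SL_2$. Indeed, a nonzero element of a three-dimensional simple Lie subalgebra of $D$ has spectrum symmetric about $0$, so it generates a subfield of even degree; thus there is no such subalgebra if $D$ has odd degree. We know of no earlier answer for these groups.

### 1.2. Principal results

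By a *complete field* we mean a field complete with respect to a nontrivial absolute value, such as $\mathbb R$, $\mathbb Q_p$, or $k((x))$. Lie groups over such fields are analytic and finite dimensional. We solve Problem 1.1.1 in the following form.

**Theorem 1.2.1.** *A Lie group over a complete field of characteristic zero has a coherent open subgroup if and only if its Lie algebra is nilpotent.*

**Corollary 1.2.2.** *A compact $p$-adic Lie group is coherent if and only if it is virtually nilpotent. A connected real Lie group is coherent if and only if it is nilpotent.*

In the next two statements the characteristic is arbitrary.

**Theorem 1.2.3.** *Let $D$ be a central division algebra of finite degree $n\ge2$ over a complete field. Then $D^*$ and $SL_1(D)$ are incoherent.*

**Corollary 1.2.4.** *Let $\mathbf G\neq1$ be a connected semisimple algebraic group over a local field $K$. Then every open subgroup of $\mathbf G(K)$ is incoherent.*

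Our examples depend on transcendental parameters, and they do not answer Serre's questions. The situation over $\mathbb Q$ may be different: by [BFML, §6], the Greenberg–Shalom hypothesis implies that all finitely generated Zariski dense subgroups of $SL_2(\mathbb Q)$ are finitely presented.

### 1.3. Other results and contents

For $D^*$, and for Lie groups with semisimple Lie algebra, we prove more. Every finite subset lies in a finitely generated subgroup whose Schur multiplier is not finitely generated (Propositions 3.1.1 and 4.1.1).

Both cases follow from one criterion, Theorem 2.1.1. We use the implicit function theorem to impose a relation that forces infinitely many commuting pairs into a finitely generated group $N$. The other relations of $N$ remain unknown. However, the linearized relation has an extra involution, and this involution yields enough $2$-cocycles to tell the commuting pairs apart in $H_2(N)$.

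Several ingredients are classical. Finite generation is deduced from the extreme letters of a relator, as in Magnus rewriting and in [Br]. Generic subgroups are chosen as in [Ep]. Derivatives of representations are treated as $1$-cocycles following [We], and they are paired by the trace form as in [Go].

The criterion is proved in Section 2. It is applied to Lie groups in Section 3 and to division algebras in Section 4.

## 2. The construction

### 2.1. The criterion

Let $K$ be a complete field of any characteristic, and let $G$ be a Lie group over $K$ with Lie algebra $\mathfrak g$. We write ${}^tg=tgt^{-1}$. Fix the following data:

- a commutative immersed Lie subgroup $T\subset G$, with Lie algebra $\mathfrak t$;
- an analytic curve $a(\varepsilon)\in G$, defined for small $\varepsilon\in K$, such that $a(0)=1$ and its values commute with each other;
- an analytic representation $\pi\colon G\to GL_d(K')$, where $K'/K$ is a finite extension.

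Put $X=a'(0)\in\mathfrak g$ and $x=d\pi(X)$. For $k\in\mathbb Z$, define a function on $T$ by
$$
f_k(t)=\operatorname{tr}\bigl(\pi(t)^{2k}\,x\,\pi(t)^{-2k}\,x\bigr).
$$

**Theorem 2.1.1.** *Assume that*

1. *the vectors $\operatorname{Ad}(t)[H,X]$, with $t\in T$ and $H\in\mathfrak t$, span $\mathfrak g/\mathfrak t$;*
2. *the germs of the functions $f_k$ at $1\in T$ span an infinite dimensional vector space over $K'$.*

*Then every finite subset $\Sigma\subset G$ is contained in a finitely generated subgroup $N$ such that $H_2(N;\mathbb Z)$ is not finitely generated. In particular, $N$ is not finitely presented.*

The proof occupies the rest of this section and is completed in 2.5.

### 2.2. The relation

Let $m=\dim\mathfrak g/\mathfrak t$. By (1), there are $c_1,\dots,c_m\in T$ and $H_1,\dots,H_m\in\mathfrak t$ such that the vectors $\operatorname{Ad}(c_i)[H_i,X]$ form a basis of $\mathfrak g/\mathfrak t$.

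**Lemma 2.2.1.** *There are analytic $T$-valued maps $u_0(t,\varepsilon),\dots,u_m(t,\varepsilon)$, defined near $(1,0)\in T\times K$, such that, with $a=a(\varepsilon)$ and $u_i=u_i(t,\varepsilon)$, one has*
$$
{}^{t}a\cdot{}^{t^{-1}}a\cdot a^{-2}\cdot\prod_{i=1}^m\bigl({}^{u_i}a\cdot{}^{c_i}a^{-1}\bigr)=u_0 \tag{2.1}
$$
*and*
$$
u_i(t,0)=u_i(t^{-1},0),\qquad i=0,\dots,m. \tag{2.2}
$$

*Proof.* Choose analytic curves $\eta_i$ in $T$ with $\eta_i(0)=1$ and $\eta_i'(0)=H_i$, and put $\gamma_i=c_i\eta_i$. For $s=(s_1,\dots,s_m)$ near $0$, let $W(t,s,\varepsilon)$ be the left hand side of (2.1) with $u_i$ replaced by $\gamma_i(s_i)$. Then $W(t,s,0)=1$.

Since $T$ is immersed, there is an analytic map $\varphi$ from a neighborhood of $1\in G$ to $\mathfrak g/\mathfrak t$ whose differential at $1$ is the projection and whose zero set is a neighborhood of $1$ in $T$. The map $\varphi\circ W$ vanishes for $\varepsilon=0$. Hence $F=\varepsilon^{-1}\,\varphi\circ W$ is analytic near $(1,0,0)$.

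All factors of $W$ equal $1$ at $\varepsilon=0$, so their derivatives in $\varepsilon$ add up:
$$
F(t,s,0)=\Bigl(\operatorname{Ad}t+\operatorname{Ad}t^{-1}-2+\sum_{i=1}^m\bigl(\operatorname{Ad}\gamma_i(s_i)-\operatorname{Ad}c_i\bigr)\Bigr)X \bmod\mathfrak t. \tag{2.3}
$$
In particular,
$$
F(1,0,0)=0,\qquad \frac{\partial F}{\partial s_i}(1,0,0)=\operatorname{Ad}(c_i)[H_i,X]\bmod\mathfrak t .
$$
These derivatives form a basis. The implicit function theorem holds over any complete field [Se], so the equation $F=0$ has a unique small solution $s=\sigma(t,\varepsilon)$, and this solution is analytic. Set
$$
u_i(t,\varepsilon)=\gamma_i\bigl(\sigma_i(t,\varepsilon)\bigr)\quad(i\ge1),\qquad u_0(t,\varepsilon)=W\bigl(t,\sigma(t,\varepsilon),\varepsilon\bigr).
$$
Then $\varphi(u_0)=0$, so $u_0\in T$, and (2.1) holds.

Expression (2.3) is invariant under $t\mapsto t^{-1}$. By uniqueness, $\sigma(t,0)=\sigma(t^{-1},0)$. Together with $u_0(t,0)=1$, this gives (2.2). ∎

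### 2.3. The group

For $p=(t,\varepsilon_1,\varepsilon_2)$ near $(1,0,0)\in T\times K^2$, put
$$
a_{j,k}={}^{t^k}a(\varepsilon_j),\qquad j=1,2,\quad k\in\mathbb Z.
$$
Let $N_p\subset G$ be the subgroup generated by the finite family
$$
\Sigma,\qquad c_1,\dots,c_m,\qquad u_i(t,\varepsilon_j),\qquad a_{j,0},\ a_{j,1}\qquad(0\le i\le m,\ j=1,2). \tag{2.4}
$$
A word $w$ in these generators defines an analytic map $p\mapsto w(p)\in G$.

**Lemma 2.3.1.** *Each $a_{j,k}$ is represented by a word in the generators (2.4) that does not depend on $p$. For each $k$, the elements $a_{1,k}$ and $a_{2,k}$ commute.*

*Proof.* Take $\varepsilon=\varepsilon_j$ in (2.1) and conjugate by $t^k$. Since $T$ is commutative, we obtain
$$
a_{j,k+1}\,a_{j,k-1}\,a_{j,k}^{-2}\prod_{i=1}^m\bigl({}^{u_i}a_{j,k}\cdot{}^{c_i}a_{j,k}^{-1}\bigr)=u_0 .
$$
Each of the letters $a_{j,k+1}$ and $a_{j,k-1}$ occurs exactly once, so the relation can be solved for either of them. Induction in both directions, starting from $k=0,1$, proves the first statement. The second holds because $a(\varepsilon_1)$ and $a(\varepsilon_2)$ commute. ∎

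Choose analytic coordinates on $T$ centered at $1$. For $r>0$, let $B\subset T\times K^2$ be the open polydisc of radius $r$, and let $\mathcal O$ be the ring of power series $\sum b_Ip^I$ over $K'$ with $\sum|b_I|r^{|I|}<\infty$. Take $r$ so small that the constructions above are valid on $B$ and that the images under $\pi$ of the generators (2.4) and their inverses have entries in $\mathcal O$. Then every word $w$ defines a matrix $\pi(w)\in GL_d(\mathcal O)$.

**Lemma 2.3.2.** *There is a point $p\in B$ such that $w(p)\mapsto\pi(w)$ is a well defined homomorphism $\rho\colon N_p\to GL_d(\mathcal O)$.*

*Proof.* A nonzero element of $\mathcal O$ does not vanish on any nonempty open subset of $B$. For archimedean $K$, this is the identity principle on the connected set $B$. For nonarchimedean $K$, it holds because the Taylor expansion at any point of $B$ represents the function on the whole of $B$.

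Thus, for each word $w$ with $\pi(w)\ne1$, the set $\{p\in B:\pi(w(p))=1\}$ is closed and nowhere dense. There are countably many words, so by Baire's theorem some $p$ lies in none of these sets. For this $p$, the equality $w(p)=1$ implies $\pi(w)=1$. ∎

We fix such a point and write $N=N_p$. By Lemma 2.3.1, all $a_{j,k}$ belong to $N$, and $\rho(a_{j,k})$ is the matrix function
$$
(t,\varepsilon_1,\varepsilon_2)\longmapsto\pi(t)^k\,\pi\bigl(a(\varepsilon_j)\bigr)\,\pi(t)^{-k}. \tag{2.5}
$$

### 2.4. The cocycles

Let $\tau\in T$ be close to $1$. Evaluating $\rho$ at $(\tau,0,0)$ and at $(\tau^{-1},0,0)$ gives two representations of $N$. They agree on all generators (2.4): the elements of $\Sigma$ and the $c_i$ are constant, the $u_i$ satisfy (2.2), and the $a_{j,k}$ are sent to $1$. Hence there is a single representation
$$
A(g)=\rho(g)(\tau,0,0)=\rho(g)(\tau^{-1},0,0),\qquad g\in N.
$$
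Let $N$ act on matrices by $g\cdot Y=A(g)YA(g)^{-1}$. We differentiate $\rho$ at the two points, in two different directions:
$$
P(g)=\frac{\partial\rho(g)}{\partial\varepsilon_1}(\tau,0,0)\,A(g)^{-1},\qquad
Q(g)=\frac{\partial\rho(g)}{\partial\varepsilon_2}(\tau^{-1},0,0)\,A(g)^{-1}.
$$
By the Leibniz rule,
$$
P(gh)=P(g)+g\cdot P(h),\qquad Q(gh)=Q(g)+g\cdot Q(h).
$$
Define
$$
\beta_\tau(g,h)=\operatorname{tr}\bigl(P(g)\,(g\cdot Q(h))\bigr).
$$
Since $a_{1,k}$ and $a_{2,k}$ commute, the chain
$$
z_k=[a_{1,k}\,|\,a_{2,k}]-[a_{2,k}\,|\,a_{1,k}]
$$
is a $2$-cycle in the bar complex of $N$ with coefficients in $\mathbb Z$.

**Lemma 2.4.1.** *The function $\beta_\tau$ is a $2$-cocycle of $N$ with values in the trivial module $K'$, and $\beta_\tau(z_k)=f_k(\tau)$ for all $k$.*

*Proof.* The trace is invariant under conjugation. Therefore
$$
\begin{aligned}
\beta_\tau(gh,l)&=\beta_\tau(h,l)+\operatorname{tr}\bigl(P(g)\,(gh\cdot Q(l))\bigr),\\
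\beta_\tau(g,hl)&=\beta_\tau(g,h)+\operatorname{tr}\bigl(P(g)\,(gh\cdot Q(l))\bigr).
\end{aligned}
$$
Subtracting one equality from the other gives the cocycle identity.

By (2.5), we have $A(a_{j,k})=1$ and $P(a_{2,k})=0$, while
$$
P(a_{1,k})=\pi(\tau)^kx\,\pi(\tau)^{-k},\qquad Q(a_{2,k})=\pi(\tau)^{-k}x\,\pi(\tau)^{k}.
$$
Hence $\beta_\tau(z_k)=\operatorname{tr}\bigl(P(a_{1,k})Q(a_{2,k})\bigr)=f_k(\tau)$. ∎

*Remark.* If both derivatives were taken at the same point, the value on $z_k$ would be $\operatorname{tr}x^2$ for every $k$. The symmetry (2.2) is what allows us to pair cocycles coming from different points.

### 2.5. Proof of Theorem 2.1.1

The group $N$ is finitely generated and contains $\Sigma$. Suppose that $H_2(N;\mathbb Z)$ is finitely generated. Then so is its subgroup generated by the classes $[z_k]$. Thus there is an $M$ such that each $[z_k]$ is an integral combination of the classes $[z_l]$ with $|l|\le M$.

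Apply the cocycles $\beta_\tau$ for all $\tau$ near $1$. By Lemma 2.4.1, each germ $f_k$ is the same combination of the germs $f_l$ with $|l|\le M$. This contradicts assumption (2).

Finally, by Hopf's formula, a finitely presented group has finitely generated $H_2$. ∎

## 3. Lie groups

In this section $\operatorname{char}K=0$. We use the following standard facts [Bo, Chapter III]:

- a Lie group has an exponential map defined near $0\in\mathfrak g$;
- each subalgebra of $\mathfrak g$ is the Lie algebra of an immersed subgroup;
- $\mathfrak g$ is abelian, nilpotent, or solvable if and only if $G$ has an open subgroup with the same property.

### 3.1. The semisimple case

**Proposition 3.1.1.** *If $\mathfrak g\ne0$ is semisimple, then every finite subset of $G$ lies in a finitely generated subgroup $N$ such that $H_2(N;\mathbb Z)$ is not finitely generated.*

*Proof.* Let $\mathfrak t$ be a Cartan subalgebra, and let $T$ be a commutative immersed subgroup with Lie algebra $\mathfrak t$. Take $\pi=\operatorname{Ad}$, so that the trace form is the Killing form $\kappa$. We have $\mathfrak g=\mathfrak t\oplus\mathfrak m$ with $\mathfrak m=[\mathfrak t,\mathfrak g]$. Over a finite extension $K'$, the space $\mathfrak m$ splits into one dimensional root spaces.

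Since $K$ is infinite, we can choose $X\in\mathfrak m$ with all root components $X_\alpha$ nonzero. Likewise, we can choose $H\in\mathfrak t$ such that the numbers $\alpha(H)$ are nonzero and pairwise distinct. Let $a(\varepsilon)=\exp(\varepsilon X)$.

The span of the vectors $\operatorname{Ad}(t)[H,X]$ is invariant under $T$, and hence under $\operatorname{ad}H$. It therefore contains $(\operatorname{ad}H)^lX$ for all $l\ge1$. These vectors span $\mathfrak m$, by the Vandermonde determinant. This proves condition (1) of Theorem 2.1.1.

Next,
$$
f_k(\exp sH)=\kappa\bigl(e^{2ks\operatorname{ad}H}X,X\bigr)=\sum_\alpha\kappa(X_\alpha,X_{-\alpha})\,e^{2k\alpha(H)s}.
$$
All coefficients are nonzero, and for a fixed $k\ne0$ the exponents are distinct. Exponential series with distinct exponents are linearly independent, and infinitely many exponents occur as $k$ varies. This proves condition (2). ∎

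### 3.2. The solvable case

This case uses only classical results. R. Bieri and R. Strebel [BS] proved that *every metabelian quotient of a finitely presented solvable group is finitely presented*. Since $\mathbb Z\wr\mathbb Z$ is not finitely presented [Ba], neither is any solvable group that maps onto it.

**Lemma 3.2.1.** *If $\mathfrak g$ is solvable and not nilpotent, then $G$ is incoherent.*

*Proof.* Choose a finite extension $K'$ over which the adjoint representation of $\mathfrak g$ is triangular. Let $\mathfrak q$ be a non-nilpotent quotient of $\mathfrak g\otimes K'$ of least dimension, and let $I\subset\mathfrak q$ be a one dimensional ideal. Then $\mathfrak q/I$ is nilpotent, so $\mathfrak q$ acts on $I$ by a character $\lambda\ne0$.

Pick $Z\in\mathfrak q$ with $\lambda(Z)\ne0$. The generalized kernel $\mathfrak h$ of $\operatorname{ad}Z$ is a subalgebra complementary to $I$. The subspace $\mathfrak h\cap\ker\lambda$ is an ideal of $\mathfrak q$, and the quotient by it is two dimensional and nonabelian. By minimality, $\mathfrak q$ itself is the nonabelian Lie algebra of dimension two. Its automorphism group is the affine group $K'\rtimes K'^*$.

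After passing to an open subgroup, we may assume that $G$ is solvable and that it acts on $\mathfrak q$ through $\operatorname{Ad}$. Choose $H\in\mathfrak g$ with $\lambda(H)\ne0$, and a small $Y\in[\mathfrak g,\mathfrak g]$ with nonzero image in $I$. Neighborhoods of $0$ in $K$ are uncountable, so there is a small $s$ such that $\xi=e^{s\lambda(H)}$ is transcendental over $\mathbb Q$.

In the affine group, $\exp sH$ acts as a dilation with ratio $\xi$, and $\exp Y$ acts as a nontrivial translation. These two maps generate $\mathbb Z[\xi^{\pm1}]\rtimes\mathbb Z\cong\mathbb Z\wr\mathbb Z$. Hence the solvable group $\langle\exp sH,\exp Y\rangle$ is not finitely presented. ∎

### 3.3. Proof of Theorem 1.2.1 and Corollary 1.2.2

If $\mathfrak g$ is nilpotent, then $G$ has a nilpotent open subgroup. This subgroup is coherent, because finitely generated nilpotent groups are finitely presented.

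Suppose that $\mathfrak g$ is not nilpotent. Open subgroups have the same Lie algebra, so it suffices to show that $G$ itself is incoherent. If $\mathfrak g$ is solvable, apply Lemma 3.2.1. Otherwise $\mathfrak g$ has a nonzero Levi subalgebra, and Proposition 3.1.1 applies to the corresponding immersed subgroup. This proves the theorem.

Open subgroups of a compact group have finite index, and virtually nilpotent groups are coherent. A connected group has no proper open subgroups. The corollary follows. ∎

## 4. Division algebras

In this section $K$ is a complete field of any characteristic, and $D$ is a central division algebra of degree $n\ge2$ over $K$.

### 4.1. The multiplicative group

**Proposition 4.1.1.** *Every finite subset of $D^*$ lies in a finitely generated subgroup $N$ such that $H_2(N;\mathbb Z)$ is not finitely generated.*

*Proof.* Let $L\subset D$ be a maximal subfield separable over $K$, and let $K'$ be its Galois closure. Choose an isomorphism $\pi\colon D\otimes K'\to M_n(K')$ that sends each $t\in L$ to a diagonal matrix $\operatorname{diag}(t_1,\dots,t_n)$. Every neighborhood of $1$ in $L$ is Zariski dense in $L\otimes K'=K'^n$. Hence distinct Laurent monomials in $t_1,\dots,t_n$ have linearly independent germs at $1\in L^*$.

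Take $G=D^*$ and $T=L^*$. Let $\mathfrak m$ be the orthogonal complement of $L$ with respect to the reduced trace form. Then $D=L\oplus\mathfrak m$, and $\pi(\mathfrak m\otimes K')$ consists of the matrices with zero diagonal. Choose $X\in\mathfrak m$ such that all off-diagonal entries $x_{ij}$ of $\pi(X)$ are nonzero, and let $a(\varepsilon)=1+\varepsilon X$.

Let $h$ be a primitive element of $L/K$, so that $h_i\neq h_j$ for $i\ne j$. The off-diagonal entries of $\operatorname{Ad}(t)[h,X]$ are
$$
(h_i-h_j)\,x_{ij}\,t_i/t_j .
$$
They are linearly independent functions of $t$, so these vectors span $\mathfrak m$. This is condition (1) of Theorem 2.1.1. Furthermore,
$$
f_k(t)=\sum_{i\ne j}x_{ij}x_{ji}\,(t_i/t_j)^{2k}.
$$
For $k=1,2,\dots$, these functions are nonzero and involve disjoint sets of monomials. This gives condition (2). ∎

### 4.2. Proof of Theorem 1.2.3

Let $N\subset D^*$ be as in Proposition 4.1.1, and put $C=N\cap K^*$. On $C$, the reduced norm is $z\mapsto z^n$. Its kernel is finite, and its image lies in the finitely generated abelian group $\operatorname{Nrd}(N)$. So $C$ is a finitely generated abelian group. Since $N$ is not finitely presented, neither is $N/C$.

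The reduced norm induces a homomorphism $N/C\to K^*/K^{*n}$ with finite image. Its kernel $N_1$ has finite index, so it is finitely generated and not finitely presented.

If $\operatorname{Nrd}g=\mu^n$ with $\mu\in K^*$, then $g/\mu\in SL_1(D)$. Hence $N_1$ lies in the image of the homomorphism $SL_1(D)\to D^*/K^*$, whose kernel is finite. The preimage of $N_1$ in $SL_1(D)$ is therefore finitely generated and not finitely presented. ∎

### 4.3. Proof of Corollary 1.2.4

In characteristic zero, apply Theorem 1.2.1. Assume that $\operatorname{char}K=p>0$, and let $U\subset\mathbf G(K)$ be an open subgroup.

Suppose first that $\mathbf G$ is isotropic. Let $\mathbf S$ be a maximal split torus, and let $\alpha$ be a relative root such that $2\alpha$ is not a root. The corresponding root group is a vector group on which $\mathbf S$ acts through $\alpha$ [BoT]. Choose $u\ne1$ in the intersection of this root group with $U$. Choose also $t\in\mathbf S(K)\cap U$ with $\alpha(t)$ transcendental over $\mathbb F_p$. Then $\langle t,u\rangle\cong(\mathbb Z/p)\wr\mathbb Z$, which is not finitely presented [Ba].

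Now suppose that $\mathbf G$ is anisotropic. By the classification [BT], each almost simple factor of its simply connected cover is the restriction of scalars of a group $SL_1(D)$. Here $D$ is a central division algebra of degree at least $2$ over a finite separable extension of $K$. We obtain a continuous homomorphism $SL_1(D)\to\mathbf G(K)$ with finite kernel.

Since $SL_1(D)$ is compact, the preimage of $U$ has finite index. Incoherence passes to subgroups of finite index and to quotients by finite normal subgroups. Thus Theorem 1.2.3 shows that $U$ is incoherent. ∎
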